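\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{thmsimple}{Theorem}
\newtheorem*{conjsimple}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\bL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
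\DeclareMathOperator{\Gal}{Gal}

\title[Motives of bounded height over function fields]{Motives of bounded height over function fields with semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato conjectures that there are only finitely many semistable motives of given type and bounded height. We prove finiteness theorems of this kind over function fields of characteristic zero, in arbitrary rank and weight, without assuming that the motives belong to a fixed algebraic family. The number of places of bad reduction is bounded by a polynomial in the height and in the logarithm of the inverse of their minimal distance. The main input is an analogue, in every weight, of Masser's matrix lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finiteness theorems of Faltings \cite{Fal83} rest on two properties of the height of an abelian variety. Over a fixed number field, the height is bounded in an isogeny class, and only finitely many semistable abelian varieties of given dimension have bounded height. Kato \cite{Kat14} and Koshikawa \cite{Kos15} define a height for arbitrary pure motives and extend the first property to it. Isogenies that are not defined over a fixed field are studied by Kisin and Mocz \cite{KM} for abelian varieties and by Lin \cite{Lin25} for motives, under forms of the Mumford--Tate conjecture.

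For motives the second property is a conjecture of Kato, who shows that it has consequences for the Tate conjecture \cite{Kat14}. It is also the reason why the main theorem of \cite{Lin25} concerns values of the height, and gives isomorphism classes only inside an algebraic family. For abelian varieties one compares the height with a Weil height on the moduli space. In higher weight there is in general no algebraic moduli space, and the motives of a given type are not known to lie in finitely many families.

In this paper we study the second property over function fields. Let $C$ be a compact connected Riemann surface and $\Sigma\subset C$ a finite set. Let $\V$ be a polarized variation of $\Z$-Hodge structure on $C\setminus\Sigma$. We say that $\V$ is \emph{semistable with singular set $\Sigma$} if the local monodromy at every point of $\Sigma$ is unipotent and nontrivial. The analogue of the Kato--Koshikawa height is the degree of the Griffiths line bundle,
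\[
 h(\V):=\sum_p p\cdot\deg\gr^p_F\overline{\mathcal V},
\]
where $\overline{\mathcal V}$ is Deligne's canonical extension \cite{Kat18,Mor22}. When $\Sigma$ is fixed, finiteness is a theorem of Deligne.

\begin{thmsimple}[\cite{Del87}]
Fix $C$, $\Sigma$ and $r$. Only finitely many isomorphism classes of $\Q$-local systems of rank $r$ on $C\setminus\Sigma$ underlie a polarizable variation of $\Z$-Hodge structure.
\end{thmsimple}

So what is missing for an analogue of Kato's conjecture is control of the bad reduction by the height.

\begin{conjsimple}
If $\V$ is semistable with singular set $\Sigma$, then $\#\Sigma$ is bounded in terms of $C$, the rank of $\V$, and $h(\V)$.
\end{conjsimple}

For elliptic curves the discriminant modular form gives $\#\Sigma\le 12\,h(\V)$. Quotients of non-classical period domains provide no such forms. The Arakelov inequalities of Hodge theory \cite{Pet00} go in the opposite direction, bounding $h(\V)$ in terms of $\#\Sigma$. Moreover the statement is false for variations of real Hodge structure (Remark \ref{rmk:real}), so a proof must use the lattice.

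We first state an application to motives. Rescale the Hodge norm so that the fibres of $\V$ are lattices of covolume $1$, and let $\lambda(x)$ be the length of a shortest nonzero vector of $\V_x$. Fix a conformal metric on $C$ of area $1$, with distance $d$ and area measure $\mu$. The \emph{depth} of $\V$ is
\[
 \tau(\V):=\int_C\log^+\frac1{\lambda(x)}\,d\mu(x).
\]
Suppose that $C$ is a projective curve over a number field $K\subset\C$, with a fixed projective embedding. If $\V$ is the Hodge realization of a motive over $K(C)$, then $\Sigma$ is a $\Gal(\overline K/K)$-stable subset of $C(\overline K)$, since it can be read off from the $\ell$-adic realization. We write $\hat h(\Sigma)$ for the \emph{average} of the absolute logarithmic Weil heights of its points, with $\hat h(\emptyset)=0$. A bound on $\hat h(\Sigma)$ puts no bound on $\#\Sigma$.

\begin{thmintro}\label{thmA}
Fix $C/K$, an integer $r$ and a real number $B$. Consider the semistable variations $\V$ of rank $r$, of any weight, with Galois-stable singular set $\Sigma\subset C(\overline K)$ and with $h(\V)\le B$. In each of the following cases, only finitely many pairs $(\Sigma,\V)$ occur, up to isomorphism of $\Z$-local systems.
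\begin{enumerate}
\item $\hat h(\Sigma)\le B$ and $\tau(\V)\le B$.
\item $C=\PP^1$, and every point of $\Sigma\setminus\{0,\infty\}$ is a root of unity.
\end{enumerate}
\end{thmintro}

This follows from an inequality over $\C$. For $n=\#\Sigma\ge2$ put
\[
 I(\Sigma):=1+\frac1{n^2}\sum_{s\ne s'}\log^+\frac1{d(s,s')},
 \qquad
 L(\Sigma):=1+\max_{s\neq s'}\,\log^+\frac1{d(s,s')},
\]
and put $I(\Sigma)=L(\Sigma)=1$ if $n\le1$.

\begin{thmintro}\label{thmB}
There are constants $A=A(r)$ and $c=c(C,r)$ such that every semistable variation $\V$ of rank $r$ with singular set $\Sigma$ satisfies
\begin{enumerate}
\item $\#\Sigma\le c\,\bigl(h(\V)\,I(\Sigma)\,e^{\tau(\V)}\bigr)^{A}$,
\item $\#\Sigma\le c\,\bigl(h(\V)\,L(\Sigma)\bigr)^{A}$.
\end{enumerate}
\end{thmintro}

The constants do not depend on the weight, the Hodge numbers, the degree of the polarization or the monodromy group.

\begin{rmk}
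Theorem \ref{thmB} falls short of the Conjecture, because we do not remove the factor $L(\Sigma)$. It shows that in a sequence of counterexamples of bounded height with $n\to\infty$ singular points, two of the points would have to lie within $\exp(-n^{\epsilon})$ of each other, for some $\epsilon=\epsilon(r)>0$. Remark \ref{rmk:loss} explains where the loss occurs. We make no claim about Kato's conjecture over number fields.
\end{rmk}

Masser's matrix lemma \cite{Mas87} bounds the shortest period of an abelian variety from below in terms of its height. Part (2) of Theorem \ref{thmB} rests on the following analogue in arbitrary weight.

\begin{thmintro}\label{thmC}
Let $\V$ be as in Theorem \ref{thmB}, and assume that the local system $\V\otimes\Q$ is irreducible. Then for all $x\in C\setminus\Sigma$,
\[
 \frac1{\lambda(x)}\le c\left(1+h(\V)\Bigl(L(\Sigma)+\log^+\frac1{d(x,\Sigma)}\Bigr)\right)^{A}.
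\]
\end{thmintro}

\subsection{Proof outline}

Up to a constant, $h(\V)$ is the integral of $|\theta|^2$, where $\theta$ is the Higgs field. A nontrivial unipotent automorphism of a lattice cannot be close to an isometry unless the lattice has a short vector. Hence each singular point contributes a definite amount to the height, unless $\lambda$ is small on an annulus around it. The problem is to show that the region where $\lambda$ is small is itself very small.

For any flat section $v$ of an exterior power of $\V$, the function $\|v\|^{-\kappa}$ is superharmonic, where $\kappa=r^{-4}$. We would like to apply this to a shortest vector, but the shortest vector changes from point to point, and a maximum of superharmonic functions is not superharmonic. We borrow the remedy of Eskin, Margulis and Mozes \cite{EMM98} from homogeneous dynamics and treat sublattices of all ranks at once. If two sublattices of rank $k$ both have minimal covolume, then their intersection or their sum also has small covolume. This leads to a function $\Phi$, which lies between two fixed powers of $1/\lambda$ up to constants, and to the estimate
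\[
 \cp\bigl(Z,\{\Phi\ge t\}\bigr)\le c\,h(\V)\,t^{-\eta},\qquad \eta=\frac1{4r^2},
\]
for large $t$ and every compact set $Z$ on which $\Phi\le t^{1-\eta}$ (Proposition \ref{prop:capacity}). Here $\cp$ is the conformal capacity of a condenser. The essential point is that the bound does not involve $\Sigma$.

\subsubsection{Bounded depth case}
A bound on $\tau(\V)$ provides a set $Z$ of large area on which $\Phi$ is bounded. The annuli around any half of the singular points carry a probability measure of logarithmic energy $O(I(\Sigma))$, so their union has capacity at least a multiple of $1/I(\Sigma)$. They therefore cannot all lie in $\{\Phi\ge t\}$ when $t$ is large.

\subsubsection{Arbitrary depth case}
Now $\Phi$ might be large on nearly all of $C$. If it were also roughly constant, the sublattice of minimal covolume of some rank would be unique at every point, and would define a sub-local system. For irreducible $\V$ this is impossible. So some minimal covolume varies a great deal between two small discs, and this is limited by the capacity estimate.

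\subsection{Organization of the paper}
In \S\ref{sec:hodge} we recall the analytic description of the height and prove the superharmonicity statement. In \S\ref{sec:short} we prove the capacity estimate. In \S\ref{sec:case1} we prove part (1) of Theorems \ref{thmA} and \ref{thmB}. In \S\ref{sec:case2} we prove Theorem \ref{thmC} and part (2) of Theorems \ref{thmA} and \ref{thmB}.

\section{Notation}

\subsection{The curve}
\begin{itemize}
\item $U:=C\setminus\Sigma$ and $n:=\#\Sigma$.
\item $D(x,\rho)$ is the open metric disc. We fix $\rho_0\in(0,1)$ smaller than the injectivity radius, such that every $D(x,\rho_0)$ carries a holomorphic coordinate which distorts lengths by a factor of at most $2$.
\item $\cD(\phi):=\int_U|\nabla\phi|^2\,d\mu$ is the Dirichlet integral.
\item For $Z,Y\subset U$, the capacity $\cp(Z,Y)\in[0,\infty]$ is the infimum of $\cD(\phi)$ over the locally Lipschitz functions $\phi:U\to[0,1]$ with $\phi|_Z=0$ and $\phi|_Y=1$. Such a $\phi$ is called \emph{admissible} for $(Z,Y)$. Taking maxima of admissible functions shows that $\cp(Z,Y)$ is subadditive in $Y$.
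\end{itemize}

\subsection{The variation}
\begin{itemize}
\item $\V$ is semistable of rank $r$ with singular set $\Sigma$, and $h:=h(\V)$. We assume $r\ge2$, since for $r=1$ we have $\Sigma=\emptyset$ and $\lambda=1$.
\item $T_s$ is the local monodromy at $s\in\Sigma$.
\item For a sublattice $W$ of a Euclidean lattice, $\|W\|$ is the covolume of $W$ in its real span. The zero lattice has covolume $1$.
\end{itemize}

\subsection{Constants}
We put $\kappa:=r^{-4}$, $\eta:=1/(4r^2)$ and $t_0:=4^{1/\eta}$. The letter $c$ denotes a constant $\ge1$ depending only on $r$ and on $C$ with its metric. It may change from line to line.

\section{Heights and Hodge norms}\label{sec:hodge}

\subsection{The Higgs field}
The flat connection on the $C^\infty$ bundle attached to $\V$ decomposes as
\[
 \partial+\bar\partial+\theta+\theta^* .
\]
Here $\partial+\bar\partial$ is a metric connection which preserves the Hodge decomposition. The Higgs field $\theta$ is a $(1,0)$-form which lowers the Hodge index $p$ by one and satisfies $\bar\partial\theta=0$, and $\theta^*$ is its adjoint. We use three standard facts.

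\begin{theorem}\label{thm:standard}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Gri70,Pet84})} $h=\frac{i}{2\pi}\int_U\tr(\theta\wedge\theta^*)$. In particular $h$ is a nonnegative integer and $\int_U|\theta|^2d\mu\le c\,h$.
\item \textup{(\cite{GS69}; see also \cite{SS22})} On an open subset of $U$ isomorphic to a disc or a punctured disc, the norm of $\theta$ with respect to the Poincar\'e metric is bounded by a constant depending only on $r$.
\item \textup{(\cite{Del71,Sch73})} The local system $\V\otimes\Q$ is semisimple.
\end{enumerate}
\end{theorem}

Applying (2) to a coordinate disc centred at $x\in U$ gives
\begin{equation}\label{eq:schwarz}
 |\theta|(x)\le \frac{c}{\min(\rho_0,d(x,\Sigma))}.
\end{equation}

\begin{remark}\label{rmk:real}
Let $\Sigma\subset\PP^1$ be any set of $n\ge4$ points. Choose a map $\cO(1)\to\cO(-1)\otimes\Omega^1(\Sigma)$ which vanishes at no point of $\Sigma$. It makes $\cO(1)\oplus\cO(-1)$ a stable system of Hodge bundles. By \cite{Sim90} we get a real variation of weight one and height $1$, with nontrivial unipotent monodromy at all $n$ points. So the Conjecture and Theorem \ref{thmB}(2) fail without the lattice.
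\end{remark}

\subsection{Norms of flat sections}
It is well known that $\log\|v\|$ is subharmonic for a flat section $v$. We need the following sharpening, which uses the grading.

\begin{lemma}\label{lem:flat}
Let $v$ be a nonzero flat section of $\bigwedge^k\V\otimes\C$ on a connected open subset of $U$, where $1\le k\le r$. Then $|\nabla\log\|v\||\le c\,|\theta|$, and $\|v\|^{-\kappa}$ is superharmonic.
\end{lemma}

\begin{proof}
In a local coordinate $z$, write the Higgs field of $\bigwedge^k\V$ as $\Theta\,dz$. Flatness says that $\partial_zv=-\Theta v$ and $\partial_{\bar z}v=-\Theta^*v$. Put $f=\|v\|^2$. Since $\partial_{\bar z}\Theta=0$,
\begin{equation}\label{eq:derivs}
 f_z=-2\langle\Theta v,v\rangle,\qquad f_{z\bar z}=2\bigl(\|\Theta v\|^2+\|\Theta^*v\|^2\bigr).
\end{equation}
The first formula gives the gradient bound.

Number the nonzero Hodge bundles of $\V$ consecutively, in increasing order of $p$. For this grading $\theta$ still has degree $-1$, because it vanishes across a gap in the Hodge numbers. The induced orthogonal grading of $\bigwedge^k\V$ is supported on at most $r^2$ consecutive integers. Write $v=\sum_j v_j$ accordingly. The number $|\langle\Theta v_j,v_{j-1}\rangle|$ is bounded both by $\|\Theta v_j\|\,\|v_{j-1}\|$ and by $\|v_j\|\,\|\Theta^*v_{j-1}\|$, hence by their geometric mean. The Cauchy--Schwarz inequality gives
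\[
 |\langle\Theta v,v\rangle|^2\le
 \Bigl(\sum_j\|\Theta v_j\|\,\|\Theta^*v_{j-1}\|\Bigr)\Bigl(\sum_j\|v_j\|\,\|v_{j-1}\|\Bigr).
\]
The first factor is at most $\frac12(\|\Theta v\|^2+\|\Theta^*v\|^2)$. The quadratic form $\sum x_jx_{j-1}$ in $r^2$ variables has largest eigenvalue
\[
 \cos\frac{\pi}{r^2+1}\le1-\frac{2}{(r^2+1)^2}\le1-\frac\kappa2 ,
\]
so the second factor is at most $(1-\kappa/2)f$. By \eqref{eq:derivs} we get $|f_z|^2\le(1-\kappa/2)\,f f_{z\bar z}$. Therefore
\[
 (f^{-\kappa/2})_{z\bar z}=\frac\kappa2\, f^{-\kappa/2-2}\Bigl(\bigl(1+\tfrac\kappa2\bigr)|f_z|^2-ff_{z\bar z}\Bigr)\le0 .\qedhere
\]
\end{proof}

\section{Short sublattices}\label{sec:short}

\subsection{Minimal covolumes}
From now on $\bL\subset\V$ is a $\Z$-sub-local system of rank $m\ge2$. It need not be a subvariation. By Lemma \ref{lem:flat}, the function $x\mapsto\|\bL_x\|^{-\kappa}$ is positive and superharmonic on $U$. It extends to a superharmonic function on $C$, so it is constant. We rescale the Hodge norm on $\bL$ by a constant so that $\|\bL_x\|=1$. This does not affect Lemma \ref{lem:flat}.

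\begin{definition}
For $0\le k\le m$ and $x\in U$, put $q_k:=k(m-k)$ and
\[
 \alpha_k(x):=\max_W\|W\|^{-\kappa},\qquad
 \Phi(x):=\max_{0<k<m}\alpha_k(x)^{1/q_k},
\]
where $W$ runs over the saturated sublattices of $\bL_x$ of rank $k$.
\end{definition}

Since $\alpha_0=\alpha_m=1$, we have $\alpha_k\le\Phi^{q_k}$ for all $0\le k\le m$. Near any point of $U$ only finitely many flat sublattices compete for the maximum. Hence $\alpha_k$ is locally Lipschitz, and $|\nabla\log\alpha_k|\le c|\theta|$ almost everywhere. By Theorem \ref{thm:standard}(1),
\begin{equation}\label{eq:dirichlet}
 \cD(\log\alpha_k)\le c\,h .
\end{equation}

The next lemma, and the weights $q_k$, are modelled on \cite[\S5]{EMM98}.

\begin{lemma}\label{lem:unique}
Let $0<k<m$ and $T\ge1$. Suppose that $\Phi(x)\le T$ and $\alpha_k(x)>T^{q_k-1}$. Then the maximum defining $\alpha_k(x)$ is attained by a unique $W$. Near $x$, the flat extension of $W$ remains the unique maximizer, and $\alpha_k$ is smooth and superharmonic.
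\end{lemma}

\begin{proof}
Suppose that $W\ne W'$ both attain the maximum. Then $W\cap W'$ has rank $k-j$ for some $j\ge1$, and the saturation $W''$ of $W+W'$ has rank $k+j$. The standard inequality $\|W\cap W'\|\,\|W''\|\le\|W\|\,\|W'\|$ gives
\[
 \alpha_k(x)^2\le\alpha_{k-j}(x)\,\alpha_{k+j}(x)\le T^{q_{k-j}+q_{k+j}}=T^{2q_k-2j^2},
\]
which contradicts the hypothesis. The other assertions follow from local finiteness and Lemma \ref{lem:flat}.
\end{proof}

\subsection{The capacity estimate}

\begin{lemma}\label{lem:step}
Let $0<k<m$ and $t\ge t_0$. Let $Z\subset U$ be a set on which $\alpha_k\le t^{q_k-\eta}$. Then
\[
 \cp\bigl(Z,\{\alpha_k\ge t^{q_k}\}\bigr)\le c\,h\,t^{-\eta}+34\,\cp\bigl(Z,\{\Phi\ge t^{1+4\eta}\}\bigr).
\]
\end{lemma}

\begin{proof}
Put $u=\alpha_k$, $a=t^{q_k-\eta}$, $b=t^{q_k}$ and $T=t^{1+4\eta}$. Then $b\ge4a$. Since $q_k\le r^2/4$, we have
\[
 (1+4\eta)(q_k-1)\le q_k-\tfrac34<q_k-\eta,
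\]
so $a>T^{q_k-1}$. By Lemma \ref{lem:unique}, $u$ is smooth and superharmonic on a neighbourhood of the closed subset $F=\{\Phi\le T,\ u\ge a\}$ of $U$.

We may assume that the capacity on the right is finite. Let $\psi$ be admissible for $(Z,\{\Phi\ge T\})$ with $\cD(\psi)<\infty$, and put $\zeta=1-\psi$. Let $\chi$ be the continuous function which vanishes outside $[a,b]$, equals $1$ at $2a$, and is affine on $[a,2a]$ and on $[2a,b]$. Points have capacity zero, so there are compactly supported Lipschitz functions $\beta_j:U\to[0,1]$ with $\beta_j\to1$ pointwise and $\cD(\beta_j)\to0$.

The function $\chi(u)\zeta^2\beta_j$ is nonnegative and Lipschitz, with compact support in $F$. Hence
\[
 \int_U\nabla u\cdot\nabla\bigl(\chi(u)\zeta^2\beta_j\bigr)\,d\mu\ge0 .
\]
By \eqref{eq:dirichlet}, $\nabla u$ is square integrable on $\{u\le b\}$. So the term containing $\nabla\beta_j$ tends to zero, and we may pass to the limit in the other terms. Put
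\[
 J_0=\int_{a<u<2a}|\nabla u|^2d\mu\le4a^2\,\cD(\log u),\qquad
 J=\int_{2a<u<b}\zeta^2|\nabla u|^2d\mu .
\]
The limiting inequality and the Cauchy--Schwarz inequality give
\[
 \frac{J}{b-2a}\le\frac{J_0}{a}+2\sqrt{(J+J_0)\,\cD(\psi)} .
\]
Thus $J\le\frac baJ_0+\frac12(J+J_0)+2b^2\cD(\psi)$. As $J$ is finite, we conclude that
\begin{equation}\label{eq:J}
 J\le12\,ab\,\cD(\log u)+4b^2\,\cD(\psi).
\end{equation}

Now define
\[
 g=\min\Bigl(1,\max\Bigl(0,\frac{u-2a}{b-2a}\Bigr)\Bigr),\qquad \phi=1-\zeta\,(1-g).
\]
On $Z$ we have $g=0$ and $\zeta=1$, and on $\{u\ge b\}$ we have $g=1$. So $\phi$ is admissible for $(Z,\{u\ge b\})$. Moreover $|\nabla\phi|\le\zeta|\nabla g|+|\nabla\psi|$ and $b-2a\ge b/2$. By \eqref{eq:J},
\[
 \cD(\phi)\le\frac{8J}{b^2}+2\,\cD(\psi)\le96\,t^{-\eta}\,\cD(\log u)+34\,\cD(\psi).
\]
Apply \eqref{eq:dirichlet} and take the infimum over $\psi$.
\end{proof}

The right-hand side of Lemma \ref{lem:step} involves a higher level of $\Phi$. We remove it by iterating towards the punctures.

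\begin{proposition}\label{prop:capacity}
Let $t\ge t_0$ and let $Z\subset U$ be compact.
\begin{enumerate}
\item If $\Phi\le t^{1-\eta}$ on $Z$, then $\cp(Z,\{\Phi\ge t\})\le c\,h\,t^{-\eta}$.
\item Let $0<k<m$. If $\Phi\le t^{1+2\eta}$ and $\alpha_k\le t^{q_k-\eta}$ on $Z$, then $\cp(Z,\{\alpha_k\ge t^{q_k}\})\le c\,h\,t^{-\eta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $\gamma(y)=\cp(Z,\{\Phi\ge y\})$. For $y\ge t$ and $0<k<m$ we have $\alpha_k\le y^{q_k(1-\eta)}\le y^{q_k-\eta}$ on $Z$. The set $\{\Phi\ge y\}$ is the union of the sets $\{\alpha_k\ge y^{q_k}\}$. So Lemma \ref{lem:step} gives
\[
 \gamma(y)\le c\,h\,y^{-\eta}+34r\,\gamma(y^{1+4\eta}).
\]
Put $y_j=t^{(1+4\eta)^j}$. For every $N$,
\begin{equation}\label{eq:iterate}
 \gamma(t)\le c\,h\sum_{j<N}(34r)^jy_j^{-\eta}+(34r)^N\gamma(y_N).
\end{equation}
Since $t^\eta\ge4$, we have $y_j^{-\eta}\le t^{-\eta}\,4^{1-(1+4\eta)^j}$. Hence the sum is at most $c\,t^{-\eta}$.

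It remains to see that the last term of \eqref{eq:iterate} tends to zero. For this we may use constants that depend on $\V$, $\bL$ and $Z$. By Theorem \ref{thm:standard}(2), $\log\Phi$ is Lipschitz for the Poincar\'e metric on a punctured disc around each point of $\Sigma$. So near $\Sigma$ the function $\Phi$ is bounded by a power of $\log(1/d(x,\Sigma))$. There is therefore an $\epsilon>0$ such that, for large $y$, the set $\{\Phi\ge y\}$ lies within distance $\exp(-y^\epsilon)$ of $\Sigma$. As $Z$ is compact in $U$, logarithmic cutoff functions show that $\gamma(y)=O(y^{-\epsilon})$. The sequence $y_N$ grows doubly exponentially, so $(34r)^N\gamma(y_N)\to0$.

(2) Put $T=t^{1+4\eta}$. Then $T^{1-\eta}\ge t^{1+2\eta}$, so (1) gives $\cp(Z,\{\Phi\ge T\})\le c\,h\,T^{-\eta}$. Now apply Lemma \ref{lem:step}.
\end{proof}

\subsection{A lower bound for capacities}
For a probability measure $\nu$ on $C$ with bounded density, put
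\[
 I(\nu):=1+\iint\log^+\frac1{d(x,y)}\,d\nu(x)\,d\nu(y).
\]
The following fact is classical.

\begin{lemma}\label{lem:energy}
Suppose that $Z,Y\subset U$ carry probability measures $\nu_0,\nu_1$ with bounded densities. Then $\cp(Z,Y)\ge c^{-1}\bigl(I(\nu_0)+I(\nu_1)\bigr)^{-1}$.
\end{lemma}

\begin{proof}
Let $G(x,y)\le\frac1{2\pi}\log^+(1/d(x,y))+c$ be the Green function of $C$. The potential $f_i=\int G(\cdot,y)\,d\nu_i(y)$ satisfies $-\Delta f_i\cdot\mu=\nu_i-\mu$ and $\cD(f_i)=\iint G\,d\nu_i\,d\nu_i\le c\,I(\nu_i)$. An admissible $\phi$ with $\cD(\phi)<\infty$ is bounded, so it belongs to the Sobolev space $H^1(C)$. Therefore
\[
 1=\int\phi\,d(\nu_1-\nu_0)=\int\nabla\phi\cdot\nabla(f_1-f_0)\,d\mu
 \le c\,\cD(\phi)^{1/2}\bigl(I(\nu_0)+I(\nu_1)\bigr)^{1/2}.\qedhere
\]
\end{proof}

\section{Main result: bounded depth case}\label{sec:case1}

\subsection{The contribution of a singular point}
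For $s\in\Sigma$ put
\[
 \rho_s:=\tfrac18\min\bigl(\rho_0,\,d(s,\Sigma\setminus\{s\})\bigr),\qquad
 R_s:=\{x:\rho_s\le d(x,s)\le2\rho_s\}.
\]
For $s\ne s'$, the annuli $R_s$ and $R_{s'}$ are at distance at least $d(s,s')/2$. In particular they are disjoint.

\begin{lemma}\label{lem:cost}
Let $s\in\Sigma$ and $t\ge1$. Suppose that $T_s$ acts nontrivially on $\bL$, and that $\Phi\le t$ at some point of $R_s$. Then
\[
 \int_{R_s}|\theta|^2\,d\mu\ge c^{-1}\,t^{-4r^6}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:schwarz}, $|\theta|\le c/\rho_s$ on $R_s$. Hence $\Phi\le ct$ on all of $R_s$. Let $x\in R_s$, and let $\lambda_1\le\dots\le\lambda_m$ be the successive minima of $\bL_x$. From $\lambda_1^{-\kappa}=\alpha_1(x)\le(ct)^{m-1}$ we get $\lambda_1\ge c^{-1}t^{-r^5}$. Minkowski's second theorem gives $\lambda_m\le c\,\lambda_1^{1-m}$.

Regard $T_s$ as the automorphism of $\bL_x$ given by transport along the circle $\Gamma$ through $x$ with centre $s$. The endomorphism $T_s-1$ is nonzero, so it sends one of $m$ independent lattice vectors of length at most $\lambda_m$ to a nonzero lattice vector. Its Hilbert--Schmidt norm therefore satisfies
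\[
 \|T_s-1\|_{HS}\ge\lambda_1/\lambda_m\ge c^{-1}t^{-r^6}.
\]
As $T_s$ is unipotent, $\tr(T_s-1)=0$, and so $\|T_s\|_{HS}^2=m+\|T_s-1\|^2_{HS}$. Hence there is a unit vector $v\in\bL_x\otimes\mathbb R$ with $\|T_sv\|^2\ge1+c^{-1}t^{-2r^6}$. On the other hand $\log\|T_sv\|\le c\int_\Gamma|\theta|$ by Lemma \ref{lem:flat}. It follows that $\int_\Gamma|\theta|\ge c^{-1}t^{-2r^6}$.

Since $\Gamma$ has length at most $c\rho_s$, the Cauchy--Schwarz inequality gives $\int_\Gamma|\theta|^2\ge c^{-1}\rho_s^{-1}t^{-4r^6}$. Now integrate over the radii in $[\rho_s,2\rho_s]$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}(1)}
Take $\bL=\V$, and write $\tau=\tau(\V)$. We may assume $n\ge1$. Then $\theta\neq0$ by Lemma \ref{lem:cost}, so $h\ge1$.

By Markov's inequality, the set where $\log^+(1/\lambda)\le2\tau+1$ has area at least $1/2$. Choose a compact subset $Z\subset U$ of it with area at least $1/4$. The normalized area measure $\nu_0$ on $Z$ has $I(\nu_0)\le c$. By Minkowski's first theorem, a sublattice $W$ of rank $k$ has $\|W\|\ge c^{-1}\lambda^k$. Since $\kappa k\le q_k$ for $0<k<r$, we get $\Phi\le c\,e^{2\tau}$ on $Z$.

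Put
\[
 t=c_1\,e^{4\tau}\bigl(h\,I(\Sigma)\bigr)^{1/\eta},
\]
where $c_1=c_1(C,r)$ is large enough that $t\ge t_0$ and $\Phi\le t^{1-\eta}$ on $Z$. Let $S\subset\Sigma$ be the set of $s$ such that $R_s\subset\{\Phi\ge t\}$. We claim that $\#S<n/2$ if $c_1$ is large enough.

Suppose that $\#S\ge n/2$. Let $\nu_s$ be the normalized area measure on $R_s$, and let $\nu_1$ be the average of the $\nu_s$ over $s\in S$. For $s\ne s'$,
\[
 \iint\log^+\frac1{d(x,y)}\,d\nu_s\,d\nu_{s'}\le\log^+\frac1{d(s,s')}+c,
\]
while
\[
 \iint\log^+\frac1{d(x,y)}\,d\nu_s\,d\nu_{s}\le\log\frac1{\rho_s}+c\le\sum_{s'\in\Sigma\setminus\{s\}}\log^+\frac1{d(s,s')}+c .
\]
Summing these bounds gives $I(\nu_1)\le c\,I(\Sigma)$. Lemma \ref{lem:energy} and Proposition \ref{prop:capacity}(1) now show that
\[
 \frac1{c\,I(\Sigma)}\le\cp\bigl(Z,\{\Phi\ge t\}\bigr)\le c\,h\,t^{-\eta}\le\frac{c\,c_1^{-\eta}}{I(\Sigma)},
\]
with $c$ independent of $c_1$. This is false for large $c_1$, which proves the claim.

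So Lemma \ref{lem:cost} applies to more than $n/2$ of the disjoint annuli $R_s$. By Theorem \ref{thm:standard}(1) we obtain $n\le c\,h\,t^{4r^6}$, which is a bound of the required form. \qed

\subsection{Proof of Theorem \ref{thmA}(1)}\label{ss:A1}
In this subsection constants may also depend on $K$ and on the projective embedding of $C$. We use $\ell^2$-norms at the archimedean places to define the Weil height $\hat h$. This changes it only by a bounded function.

For distinct points $s,s'\in C(\overline K)$ and a place $w$ of a field of definition, consider the projective distance
\[
 \delta_w(s,s')=\frac{\|s\wedge s'\|_w}{\|s\|_w\|s'\|_w}\le1 .
\]
The normalized sum of $-\log\delta_w(s,s')$ over all places equals $\hat h(s)+\hat h(s')-\hat h(s\wedge s')$, which is at most $\hat h(s)+\hat h(s')$. Keep only the places above the given embedding $K\subset\C$. We find that the average of $-\log\delta$ over the $\Gal(\overline K/K)$-orbit of $(s,s')$ in $C(\C)^2$ is at most $[K:\Q](\hat h(s)+\hat h(s'))$. On $C(\C)$ we have $\delta\le c\,d$. Since $\Sigma$ is Galois-stable, it follows that
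\[
 I(\Sigma)\le c+2[K:\Q]\,\hat h(\Sigma).
\]

Theorem \ref{thmB}(1) now bounds $n$. Each point of $\Sigma$ has degree at most $n$ over $K$ and height at most $n\,\hat h(\Sigma)$. By Northcott's theorem, finitely many sets $\Sigma$ occur. For each of them, Deligne's theorem leaves finitely many possibilities for $\V\otimes\Q$. These local systems are semisimple, so by the Jordan--Zassenhaus theorem each contains finitely many monodromy-stable lattices up to isomorphism. \qed

\section{Main result: arbitrary depth case}\label{sec:case2}

\subsection{The matrix lemma}
Let $\rho_\Sigma$ be the minimum of $\rho_0/8$ and of the $\rho_s$ for $s\in\Sigma$. Then $\log(1/\rho_\Sigma)\le c\,L(\Sigma)$. For $0<\rho\le\rho_\Sigma$ put
\[
 X_\rho:=\{x\in C: d(x,\Sigma)\ge\rho\}.
\]
This is a compact deformation retract of $U$, and it contains all the annuli $R_s$.

\begin{proposition}\label{prop:matrix}
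Suppose that $\bL\otimes\Q$ is irreducible. Then for $0<\rho\le\rho_\Sigma$,
\[
 \max_{X_\rho}\Phi\le c\,\Bigl(1+h\log\frac1\rho\Bigr)^{1/\eta}.
\]
\end{proposition}

\begin{proof}
Let $M$ be the maximum. We may assume that $M$ exceeds any given constant depending on $C$ and $r$. Choose $x_1\in X_\rho$ and $0<k<m$ with $\alpha_k(x_1)=M^{q_k}$.

If $\alpha_k>M^{q_k-1}$ everywhere on $X_\rho$, then by Lemma \ref{lem:unique} the maximizing sublattices form a sub-local system of rank $k$ of $\bL|_{X_\rho}$. This contradicts irreducibility. So there is a point $x_0\in X_\rho$ with $\alpha_k(x_0)\le M^{q_k-1}$.

Let $Z_i$ be the closed disc of radius $\rho/2$ around $x_i$. By \eqref{eq:schwarz} there is a constant $c_0=c_0(C,r)\ge1$ such that each $\alpha_j$, and hence $\Phi$, varies by a factor of at most $c_0$ on $Z_0$ and on $Z_1$. Put $t=M/c_0$. Then $\alpha_k\ge t^{q_k}$ on $Z_1$, and on $Z_0$ we have
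\[
 \Phi\le c_0^2\,t,\qquad \alpha_k\le c_0^{q_k}\,t^{q_k-1}.
\]
For large $M$, the hypotheses of Proposition \ref{prop:capacity}(2) therefore hold with $Z=Z_0$. The normalized area measures on $Z_0$ and $Z_1$ have energy at most $c\log(1/\rho)$. By Lemma \ref{lem:energy},
\[
 \frac1{c\log(1/\rho)}\le\cp(Z_0,Z_1)\le c\,h\,t^{-\eta}.
\]
This bounds $t$, and hence $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Proposition \ref{prop:matrix} with $\bL=\V$ and $\rho=\min(\rho_\Sigma,d(x,\Sigma))$. Then use $\lambda(x)^{-\kappa}=\alpha_1(x)\le\Phi(x)^{r-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}(2)}
As before we may assume $n\ge1$, so that $h\ge1$. By Theorem \ref{thm:standard}(3) there are $\Z$-sub-local systems $\bL_1,\dots,\bL_l$ of $\V$, with $l\le r$, such that each $\bL_i\otimes\Q$ is irreducible and $\V\otimes\Q=\bigoplus_i\bL_i\otimes\Q$. Let $\Sigma_i$ be the set of $s\in\Sigma$ such that $T_s$ acts nontrivially on $\bL_i$. Then $\Sigma=\bigcup_i\Sigma_i$. If $\bL_i$ has rank one, then $\Sigma_i$ is empty by unipotence.

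Otherwise take $\bL=\bL_i$. Proposition \ref{prop:matrix} with $\rho=\rho_\Sigma$ gives $\Phi\le c\,(h\,L(\Sigma))^{1/\eta}$ on every $R_s$. By Lemma \ref{lem:cost} and Theorem \ref{thm:standard}(1),
\[
 \#\Sigma_i\le c\,h\,\bigl(h\,L(\Sigma)\bigr)^{4r^6/\eta}=c\,h\,\bigl(h\,L(\Sigma)\bigr)^{16r^8}.
\]
Summing over $i$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thmA}(2)}
Suppose that $n\ge1$. If $\Sigma$ contains a root of unity of order $N$, then Galois stability gives $\varphi(N)\le[K:\Q]\,n$. Hence $N\le2[K:\Q]^2n^2$. Two distinct roots of unity of orders $N$ and $N'$ are at distance at least $1/(cNN')$. So $L(\Sigma)\le c'\log(2n)$, where $c'$ depends only on $K$ and the metric. Theorem \ref{thmB}(2) gives
\[
 n\le c\,\bigl(c'B\log(2n)\bigr)^A,
\]
which bounds $n$. The orders $N$ are then bounded too, so finitely many sets $\Sigma$ occur. We conclude as in \S\ref{ss:A1}. \qed

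\begin{remark}\label{rmk:loss}
The loss in Theorem \ref{thmB} comes from a mismatch of exponents. In the region $\Phi\approx t$, Proposition \ref{prop:capacity} gains a factor $t^{-\eta}$, whereas Lemma \ref{lem:cost} only guarantees that a singular point contributes $t^{-4r^6}$ to the height. For elliptic curves the gain and the contribution are both the inverse of the imaginary part of the period, in agreement with the linear bound $\#\Sigma\le12h$. To prove the Conjecture along these lines, one would have to match the two exponents for every type of degeneration.
\end{remark}

\end{document}
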